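\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\partial_{\mathrm v}}
\newcommand{\de}{\partial_{\mathrm e}}

\title[A short proof of the power-law bound for the $2D$ RFIM]
{A short proof of the power-law bound\\ for the $2D$ random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aizenman and Peled proved that in the two-dimensional Ising model with a Gaussian random field, the influence of the boundary on a spin decays at least as a power of the distance. We give a short proof of their theorem, which treats all temperatures, all disorder strengths and all finite-range ferromagnetic interactions together. We show that the mean influence, once maximized over the uniform field, contracts by a fixed factor from one scale to the next. The main observation is that conditioning on the total field in a large box acts on a small box essentially as a shift of the uniform field. Only first moments of the influence are used, and the only external input is the FKG inequality.
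\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Imry-Ma phenomenon and the decay of boundary influence}

At a first-order phase transition, the boundary conditions select the state of a system however large it is. Imry and Ma~\cite{IM75} predicted that in two dimensions an arbitrarily weak quenched random field removes this sensitivity. The total random field in a box is of the same order as the box's perimeter, so on every scale it has a chance to overrule the boundary.

The basic example is the random field Ising model (RFIM). Its spins $\sigma_v\in\{-1,1\}$, $v\in\Z^2$, have the formal Hamiltonian
\begin{equation}\label{eq:H}
H(\sigma)=-\sum_{\{u,v\}}J_{u,v}\,\sigma_u\sigma_v-\sum_v (h+\eps\eta_v)\,\sigma_v ,
\end{equation}
where $h\in\R$, $\eps>0$, and the $\eta_v$ are independent standard Gaussians. The couplings $J_{u,v}=J_{v,u}\ge0$, $u\ne v$, are translation invariant and of finite range. To avoid a trivial case we assume that they do not all vanish. With $d$ the graph distance on $\Z^2$, we measure their range and strength by
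\[
R:=\max\{d(u,v): J_{u,v}\neq0\},\qquad \bar J:=\frac14\sum_{x\ne\zero}J_{\zero,x}\,d(\zero,x).
\]
The nearest-neighbor interaction of strength $J$ has $R=1$ and $\bar J=J$.

Let $\Lambda_v(L):=\{u: d(u,v)\le L\}$ and $\Lambda(L):=\Lambda_\zero(L)$. Write $\langle-\rangle^{\Lambda,\pm}$ for the thermal average in $\Lambda$ at temperature $T$ with $\pm$ boundary conditions, and $\E$ for the average over $\eta$. The order parameter is
\begin{equation}\label{eq:m}
m(L;h):=\frac12\,\E\Big[\langle\sigma_\zero\rangle^{\Lambda(L),+}-\langle\sigma_\zero\rangle^{\Lambda(L),-}\Big].
\end{equation}

Aizenman and Wehr~\cite{AW90} proved that $m(L;h)\to0$ as $L\to\infty$. Chatterjee~\cite{C18} gave the first rate, $1/\sqrt{\log\log L}$, and Aizenman and Peled~\cite{AP19} obtained a power law. For the nearest-neighbor model, Ding and Xia~\cite{DX21} and Aizenman, Harel and Peled~\cite{AHP20} later proved exponential decay. These stronger results have longer proofs, which rely on planarity and on the tortuosity theorem of Aizenman and Burchard~\cite{AB99}. For general finite-range interactions we know of no bound better than a power law.

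Our purpose is to give a short proof of the main theorem of \cite{AP19}, in the following explicit form. Let
\[
\phi(z):=\frac{1}{\sqrt{2\pi}}\,e^{-z^2/2},\qquad \chi(q):=\int_{|z|>q}\phi(z)\,dz .
\]

\begin{thm}\label{thm:main}
For the model \eqref{eq:H}, set
\begin{equation}\label{eq:constants}
q:=\frac{34\,\bar J}{\eps},\qquad p:=\chi(q),\qquad \gamma:=\frac{p}{\log(144/p)}>0 .
\end{equation}
Then for every $T\ge0$, every $h\in\R$ and every integer $L\ge1$,
\begin{equation}\label{eq:main}
m(L;h)\ \le\ 2\,(R/L)^{\gamma}.
\end{equation}
\end{thm}

\subsection{Immediate consequences}

Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{AP19}, with constants that depend on neither $h$ nor $T$. It therefore also yields the uniqueness of the Gibbs state and the covariance bounds described in \cite[Section~1]{AP19}.

The explicit exponent $2^{-10}\chi(50J/\eps)$ found there for the nearest-neighbor model is covered as well. Indeed, $\chi$ is log-concave with $\chi(0)=1$, so $\chi(50J/\eps)\le p^{50/34}\le p^{4/3}$. The function $p^{1/3}\log(144/p)$ increases on $(0,1]$, and is thus at most $\log144<5$. Hence $\gamma\ge\frac15\chi(50J/\eps)$.

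\subsection{The argument and its relation to earlier work}

The proof in \cite{AP19} is by contradiction. Two results on the surface tension give an anti-concentration bound for the total influence of the boundary on a box. If $m$ decayed slowly, there would be a long stretch of scales on which it varies regularly, and a variance estimate on that stretch would show that the total influence is concentrated.

We work instead with
\begin{equation}\label{eq:M}
M(L):=\sup_{h\in\R}\,m(L;h),
\end{equation}
and show directly that it contracts between scales. Let $f(z)$ be the mean influence per site, conditioned on the normalized total field in a large box being $z$. If $\ell$ is a small enough fraction of the size of the box, then
\[
\int_\R f(z)\,dz\le 2q\,M(\ell)\qquad\text{and}\qquad \sup_z f(z)\le \frac{M(\ell)}{\sqrt{1-p}} .
\]
The Gaussian average of such a function is at most $\sqrt{1-p}\,M(\ell)$, which is the desired contraction.

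The use of the total field to overcome the boundary goes back to \cite{IM75,AW90}. The bound on $\int f$ is due to Aizenman and Peled: our Lemma~\ref{lem:area} is a version of what their Theorems~3.1, 3.2 and~4.1 give in combination, though we prove it more directly. The estimate of the Gaussian average is the bathtub principle, which they use in another form \cite[Lemma~3.7]{AP19}. A first-moment analysis of a different kind, based on perturbations of the field, appears in \cite{DX21}.

The step which we believe to be new is the passage to $M$, together with the pointwise bound on $f$ that it makes possible. It removes the need for the variance estimate, the selection of regular scales and the anti-concentration bound. The Gaussian fact behind it, Lemma~\ref{lem:gauss}, is an elementary case of the equivalence of ensembles, in the spirit of Diaconis and Freedman~\cite{DF87}.

\section{Finite-volume Gibbs states}

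\subsection{The measures}

For finite $\Lambda\subset\Z^2$, let $\de\Lambda$ be the set of pairs $(u,w)$ with $u\in\Lambda$, $w\notin\Lambda$ and $J_{u,w}\neq0$. Let $\dv\Lambda$ be the set of their outer endpoints $w$. Given a field $\eta$ and boundary values $\tau\in\{-1,1\}^{\dv\Lambda}$, put
\[
H^{\Lambda,\tau}(\sigma):=-\sum_{\{u,v\}\subset\Lambda}J_{u,v}\sigma_u\sigma_v-\sum_{(u,w)\in\de\Lambda}J_{u,w}\sigma_u\tau_w-\sum_{v\in\Lambda}(h+\eps\eta_v)\sigma_v .
\]
For $T>0$ the Gibbs measure on $\{-1,1\}^\Lambda$ is $\P^{\Lambda,\tau}(\sigma):=e^{-H^{\Lambda,\tau}(\sigma)/T}/Z^{\Lambda,\tau}$, with expectation $\langle-\rangle^{\Lambda,\tau}$. These measures have the Markov property: given the spins outside a subdomain, the spins inside it follow the Gibbs measure with the induced boundary values.

At $T=0$ the measure is the point mass at the minimizer of $H^{\Lambda,\tau}$. The minimizer is almost surely unique, because the energies of two distinct configurations differ by a non-constant affine function of $\eta$. By bounded convergence, $m(L;h)$ is then continuous as $T\downarrow0$. Since the right side of \eqref{eq:main} does not involve $T$, \emph{we may and do assume that $T>0$}.

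\subsection{Monotonicity}

The FKG inequality~\cite{FKG71} states that, for any field, increasing functions of the spins are non-negatively correlated under $\P^{\Lambda,\tau}$. (``Increasing'' is meant in the weak sense, for the pointwise order.) If $\tau\le\tau'$, the density of $\P^{\Lambda,\tau'}$ with respect to $\P^{\Lambda,\tau}$ is increasing. Hence, for every increasing function $g$ of the spins in $\Lambda$,
\begin{equation}\label{eq:mon1}
\tau\mapsto\langle g\rangle^{\Lambda,\tau}\quad\text{is increasing}.
\end{equation}
With the Markov property this gives, for such $g$ and any finite $\Lambda'\supset\Lambda$,
\begin{equation}\label{eq:mon2}
\langle g\rangle^{\Lambda,-}\le\langle g\rangle^{\Lambda',-}\le\langle g\rangle^{\Lambda',+}\le\langle g\rangle^{\Lambda,+}.
\end{equation}

Define the \emph{influence} of the boundary at $v\in\Lambda$ by
\[
X_v^\Lambda(\eta):=\tfrac12\big[\langle\sigma_v\rangle^{\Lambda,+}-\langle\sigma_v\rangle^{\Lambda,-}\big].
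\]
It depends only on the field in $\Lambda$. By \eqref{eq:mon2},
\begin{equation}\label{eq:mon3}
0\le X_v^{\Lambda'}\le X_v^{\Lambda}\le1\qquad\text{for } v\in\Lambda\subset\Lambda'.
\end{equation}
In particular $M$ is non-increasing and at most $1$. Finally, adding a constant $t$ to $\eta$ is the same as adding $\eps t$ to $h$. So translation invariance gives, for all $v\in\Z^2$ and $t\in\R$,
\begin{equation}\label{eq:shift}
\E\,X_v^{\Lambda_v(\ell)}(\eta+t)=m(\ell;h+\eps t)\le M(\ell).
\end{equation}

\section{Proof of the power law}

\subsection{The surface tension bound}

The first lemma is deterministic. It bounds the influence in a set $Q$, integrated over uniform shifts of the field in $Q$, by the influence along a surrounding surface.

\begin{lemma}\label{lem:area}
Let $Q\subset B\subset V$ be finite sets with $\dv B\subset V$. For every field $\eta$,
\begin{equation}\label{eq:area}
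\eps\int_\R\,\sum_{v\in Q}X_v^V(\eta+t\one_Q)\,dt\ \le\ 2\sum_{(u,w)\in\de B}J_{u,w}\,X_w^{V\setminus Q}(\eta).
\end{equation}
\end{lemma}

\begin{proof}
Let $S:=\sum_{v\in Q}\sigma_v$ and $A:=V\setminus Q$. A subscript $t$ indicates that the field is $\eta+t\one_Q$. Fix $a>0$, and consider the following functions of the spins $\tau$ on $\dv B\subset A$:
\[
g_t(\tau):=\langle S\rangle_t^{B,\tau},\qquad
\Psi(\tau):=\eps\int_{-a}^a g_t(\tau)\,dt,\qquad
\Phi(\tau):=\sum_{(u,w)\in\de B}J_{u,w}\,\tau_w .
\]
Since $\eps g_t(\tau)=\frac{d}{dt}\,T\log Z_t^{B,\tau}$, we have
\[
\Psi(\tau)=T\log Z_a^{B,\tau}-T\log Z_{-a}^{B,\tau}.
\]
Raising $\tau$ to $\tau'\ge\tau$ changes the energy of each configuration in $B$ by at most $\Phi(\tau')-\Phi(\tau)$ in absolute value. The same then holds for each of the two terms $T\log Z^{B,\tau}_{\pm a}$. Therefore $2\Phi-\Psi$ is increasing.

By \eqref{eq:mon1}, $g_t$ is increasing too. The Markov property and \eqref{eq:mon2} thus give
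\[
\langle S\rangle_t^{V,+}-\langle S\rangle_t^{V,-}
=\langle g_t\rangle_t^{V,+}-\langle g_t\rangle_t^{V,-}
\le\langle g_t\rangle^{A,+}-\langle g_t\rangle^{A,-}.
\]
The measures on the right do not depend on $t$, because $A$ is disjoint from $Q$. Integrating over $t$, and then applying \eqref{eq:mon1} to $2\Phi-\Psi$, we get
\[
2\eps\int_{-a}^a\sum_{v\in Q}X_v^V(\eta+t\one_Q)\,dt
\ \le\ \langle\Psi\rangle^{A,+}-\langle\Psi\rangle^{A,-}
\ \le\ 2\big[\langle\Phi\rangle^{A,+}-\langle\Phi\rangle^{A,-}\big].
\]
The last expression equals $4\sum_{(u,w)\in\de B}J_{u,w}X_w^A(\eta)$. Letting $a\to\infty$ completes the proof.
\end{proof}

\subsection{Conditioning on the total field}

For a finite non-empty set $Q$, decompose the random field as
\begin{equation}\label{eq:decomp}
\eta=\xi+\frac{\widehat\eta}{\sqrt{|Q|}}\,\one_Q,\qquad\text{where}\quad \widehat\eta:=\frac1{\sqrt{|Q|}}\sum_{v\in Q}\eta_v .
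\end{equation}
Then $\widehat\eta$ is a standard Gaussian independent of $\xi$, and $\xi=\eta$ outside $Q$. The second lemma compares $\xi$ with $\eta$ on a part of $Q$.

\begin{lemma}\label{lem:gauss}
If $F\ge0$ is a measurable function of the field in a non-empty set $W\subsetneq Q$, then
\[
\E F(\xi)\ \le\ \Big(1-\frac{|W|}{|Q|}\Big)^{-1/2}\,\E F(\eta).
\]
\end{lemma}

\begin{proof}
The centered Gaussian vector $(\xi_v)_{v\in W}$ has covariance matrix $\Sigma_{u,v}=\delta_{u,v}-1/|Q|$. One eigenvalue of $\Sigma$ is $1-|W|/|Q|$ and the others are $1$. Thus $\Sigma^{-1}\ge I$, and the density of this vector is everywhere at most $(\det\Sigma)^{-1/2}$ times the standard Gaussian density.
\end{proof}

\subsection{Contraction between scales}

Recall $p\in(0,1)$ and $q$ from \eqref{eq:constants}, and let $K:=\lceil p^{-1/2}\rceil$.

\begin{prop}\label{prop:contraction}
For every integer $\ell\ge R$,
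\[
M(6K\ell)\ \le\ \sqrt{1-p}\;M(\ell).
\]
\end{prop}

\begin{proof}
Fix $h$. Put $n:=K\ell$, so that $R\le\ell\le n$, and let
\[
Q:=\Lambda(2n),\qquad B:=\Lambda(3n),\qquad V:=\Lambda(5n),\qquad b:=\frac{M(\ell)}{\sqrt{1-p}} .
\]
With $\xi$ as in \eqref{eq:decomp}, define
\[
f(z):=\frac1{|\Lambda(n)|}\sum_{v\in\Lambda(n)}\E\,X_v^V\Big(\xi+\frac{z}{\sqrt{|Q|}}\,\one_Q\Big),\qquad z\in\R .
\]

\smallskip
\emph{The height of $f$.} For $v\in\Lambda(n)$ the ball $W:=\Lambda_v(\ell)$ lies in $Q$. Since $|\Lambda(r)|=2r^2+2r+1$, we have $|W|/|Q|\le 5\ell^2/(8n^2)\le p$. By \eqref{eq:mon3}, Lemma~\ref{lem:gauss} and \eqref{eq:shift}, for every $t\in\R$,
\[
\E\,X_v^V(\xi+t\one_Q)\le\E\,X_v^W(\xi+t)\le\frac{\E\,X_v^W(\eta+t)}{\sqrt{1-p}}\le b .
\]
Hence
\begin{equation}\label{eq:height}
0\le f\le b .
\end{equation}

\smallskip
\emph{The integral of $f$.} Each $w\in\dv B$ satisfies $3n<d(\zero,w)\le4n$, so $\Lambda_w(\ell)\subset V\setminus Q$. As $\xi=\eta$ outside $Q$, \eqref{eq:mon3} and \eqref{eq:shift} give $\E X_w^{V\setminus Q}(\xi)\le M(\ell)$. Apply Lemma~\ref{lem:area} to the field $\xi$, keep only the terms with $v\in\Lambda(n)$, substitute $t=z/\sqrt{|Q|}$ and take expectations. The result is
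\[
\int_\R f(z)\,dz\ \le\ \frac{2\sqrt{|Q|}}{\eps\,|\Lambda(n)|}\;M(\ell)\sum_{(u,w)\in\de B}J_{u,w}.
\]
The number of sites $u\in B$ with $u+x\notin B$ is subadditive in $x$, and it equals $6n+1$ when $x$ is a unit vector. It is therefore at most $(6n+1)\,d(\zero,x)$, and the last sum is at most $4\bar J(6n+1)$. Using $|Q|\le4|\Lambda(n)|$ and $(6n+1)^2\le18|\Lambda(n)|$, we conclude that
\begin{equation}\label{eq:integral}
\int_\R f(z)\,dz\ \le\ \frac{48\sqrt2\,\bar J}{\eps}\,M(\ell)\ \le\ 2qb .
\end{equation}

\smallskip
\emph{The Gaussian average of $f$.} For $v\in\Lambda(n)$ we have $V\subset\Lambda_v(6n)$, and so $m(6n;h)\le\E X_v^V(\eta)$. Average this over $v$ and use the independence of $\xi$ and $\widehat\eta$. Since $\phi-\phi(q)$ is non-negative exactly on $[-q,q]$, the bounds \eqref{eq:height} and \eqref{eq:integral} then give
\begin{align*}
m(6n;h)\ \le\ \int_\R f\phi\,dz
&=\int_\R f\,\big(\phi-\phi(q)\big)\,dz+\phi(q)\int_\R f\,dz\\
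&\le b\int_{-q}^q\big(\phi-\phi(q)\big)\,dz+2qb\,\phi(q)\ =\ (1-p)\,b .
\end{align*}
The right side is $\sqrt{1-p}\,M(\ell)$, and $h$ was arbitrary.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound is trivial for $L<R$. Otherwise choose the integer $k\ge0$ with $(6K)^kR\le L<(6K)^{k+1}R$. Applying Proposition~\ref{prop:contraction} $k$ times gives
\[
m(L;h)\le M\big((6K)^kR\big)\le e^{-pk/2}\le 2\,e^{-p(k+1)/2}.
\]
Since $K\le2p^{-1/2}$, we have $(6K)^2\le144/p$, that is, $e^{-p/2}\le(6K)^{-\gamma}$. Therefore
\[
m(L;h)\le2\,(6K)^{-\gamma(k+1)}\le2\,(R/L)^\gamma.\qedhere
\]
\end{proof}

\section{Discussion and open questions}

\noindent{\bf The role of the dimension.} That the dimension is two matters only in \eqref{eq:integral}, where the ratio $|\de B|/\sqrt{|Q|}$ stays bounded as the scale grows. This is the comparison of surface energy with field fluctuations made by Imry and Ma. Planarity is not used.

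\medskip
\noindent{\bf Other random fields.} The proof never uses independence between the influences at distant sites. As a result, Theorem~\ref{thm:main} holds with the same constants for the field $h+\zeta_v+\eps\eta_v$, where $\zeta$ is any real random field which is independent of $\eta$ and has a translation-invariant law. One includes the average over $\zeta$ in $\E$, so that \eqref{eq:shift} remains true, and applies the two lemmas at fixed $\zeta$. Fields with no Gaussian component, such as independent random signs, are not covered by this argument.

\medskip
\noindent{\bf Faster decay.} The proof gains a fixed factor per scale, and so cannot by itself go beyond a power law. It would be interesting to know whether the pointwise bound \eqref{eq:height} can help to extend the exponential decay of \cite{DX21,AHP20} to non-planar finite-range interactions.

\end{document}
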